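\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\allowdisplaybreaks[1]
\title[An integral test for noncommutative martingales]{The Kolmogorov--Erd\H{o}s--Feller--Petrovsky test for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the almost uniform upper functions common to all noncommutative martingales under Feller's growth condition. They are given by the classical integral test of Kolmogorov, Erd\H{o}s, Feller and Petrovsky. The same holds for sums of independent, identically distributed noncommutative random variables with finite variance. The main tool is an exponential inequality for the crossing of a straight line.
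\end{abstract}
\maketitle

\section{Introduction}
The law of the iterated logarithm (LIL) locates the envelope of a random walk up to a factor $1+o(1)$. Its definitive form is an integral test, which decides for every monotone boundary whether the walk eventually stays below it. The test was stated by Kolmogorov and proved by Petrovsky \cite{Pet} for Brownian motion, by Erd\H{o}s \cite{Erd} for coin tossing, and by Feller \cite{Fe43} for general independent summands. The identically distributed case is treated in \cite{Fe46,Bai,Ein}, and martingales in \cite{Str,JJS,EM}. In noncommutative probability the LIL is now known with the optimal constant. To our knowledge, however, no integral test has been available, even for bounded independent summands. We prove the test here for noncommutative martingales.

We begin with the classical statement. Throughout, $\ph:[1,\infty)\to(0,\infty)$ is nondecreasing, and
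\[
 I(\ph)=\int_1^\infty \frac{\ph(t)}{t}\exp\Big(-\frac{\ph(t)^2}{2}\Big)\,dt .
\]
For $t\ge0$, let $L(t)=\ln\ln t$ when this is defined and at least $1$, and $L(t)=1$ otherwise. Put
\[
 m(t)=\sqrt t\,L(t)^{-3/2}.
\]
Let $S_n$ be the partial sums of independent centered random variables $Y_n$, and let $s_n^2\to\infty$ be the variance of $S_n$. Feller proved that if $|Y_n|\le C\,m(s_n^2)$, then
\begin{equation}\label{classical}
 \mathbb P\big(S_n>s_n\ph(s_n^2)\text{ infinitely often}\big)=
 \begin{cases}0,& I(\ph)<\infty,\\ 1,& I(\ph)=\infty.\end{cases}
\end{equation}
For larger summands his criterion also involves higher moments. As an example, suppose that for large $t$
\begin{equation}\label{example}
 \ph(t)^2=2\ln\ln t+c\,\ln\ln\ln t .
\end{equation}
Then $I(\ph)<\infty$ exactly when $c>3$. The LIL gives no information on any of these boundaries.

Now let $\N$ be a von Neumann algebra with a normal faithful tracial state $\tau$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the norm of $L_2(\N,\tau)$, and $1_B(a)$ for the spectral projection of a self-adjoint operator $a$ on a Borel set $B$. Scalars are identified with multiples of the identity. Fix an increasing sequence $(\N_k)_{k\ge0}$ of unital von Neumann subalgebras, with trace preserving conditional expectations $E_k$. All martingales start at $x_0=0$. For a self-adjoint martingale $(x_n)$ in $L_2(\N,\tau)$ we set
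\[
 d_k=x_k-x_{k-1},\qquad V_n=\sum_{k=1}^nE_{k-1}(d_k^2).
\]
Given numbers $b_n$, we say that \emph{$|x_n|\le b_n$ eventually almost uniformly} (a.u.) if for every $\eps>0$ there are a projection $e\in\N$ and an index $n_0$ such that
\[
 \tau(1-e)<\eps\qquad\text{and}\qquad \|x_ne\|\le b_n\quad\text{for all }n\ge n_0 .
\]
If $\N$ is commutative, this says that almost surely $|x_n|>b_n$ only finitely often. The weaker bilateral notion has $ex_ne$ in place of $x_ne$.

The first noncommutative LIL is due to Konwerska \cite{Ko}, who obtained a bilateral bound of Hartman--Wintner type for independent sums. Using an exponential inequality from \cite{JZ}, Zeng \cite{Ze} treated martingales under Kolmogorov's growth condition. With $s_n^2=\|V_n\|$, he showed that $x_n/\sqrt{s_n^2L(s_n^2)}$ has a.u.\ upper limit at most $2$. Panja, Ricard and Saha \cite{PRS}, relying on work of Randrianantoanina \cite{Ra}, reached the optimal constant $\sqrt2$, both for martingales and for independent sums. These results concern the boundaries $\ph^2=(2+\delta)L$ with $\delta>0$. Our first theorem covers the whole classical upper class.

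\begin{theorem}\label{main}
Let $(x_n)$ be a self-adjoint martingale in $\N$ and put $s_n^2=\|V_n\|$. Suppose that $s_n^2\to\infty$ and that $\|d_n\|\le C(1+m(s_n^2))$ for some constant $C$ and all $n$. If $I(\ph)<\infty$, then
\[
 |x_n|\le s_n\ph(s_n^2)\quad\text{eventually a.u.}
\]
\end{theorem}

The second theorem allows unbounded differences and asks for no moment beyond the second.

\begin{theorem}\label{iid}
Let $(x_n)$ be a self-adjoint martingale in $L_2(\N,\tau)$ with $V_n\le n$ for all $n$. Suppose that there is a measurable function $G\ge0$ with $\int_0^\infty tG(t)\,dt<\infty$ such that
\begin{equation}\label{tails}
 E_{k-1}\big(1_{(t,\infty)}(|d_k|)\big)\le G(t)\qquad(k\ge1,\ t>0).
\end{equation}
If $I(\ph)<\infty$, then $|x_n|\le\sqrt n\,\ph(n)$ eventually a.u.
\end{theorem}

This applies to every independent, identically distributed sequence $(d_k)$ of self-adjoint operators with mean $0$ and variance $1$. Here independence means only that $\tau(ab)=\tau(a)\tau(b)$ whenever $a$ is a bounded Borel function of $d_k$ and $b$ lies in the von Neumann algebra $\N_{k-1}$ generated by $d_1,\dots,d_{k-1}$. Indeed, \eqref{tails} then holds with $G(t)=\tau(1_{(t,\infty)}(|d_1|))$. In particular Theorem \ref{iid} contains the noncommutative Hartman--Wintner bound with constant $\sqrt2$.

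The classical test for martingales is normalized by the random variance $V_n$ rather than by its supremum. This also extends, in bilateral form.

\begin{theorem}\label{self}
Let $(x_n)$ be a self-adjoint martingale in $\N$ and let $r_n^2$ be the bottom of the spectrum of $V_n$. Suppose that $\|d_n\|\le C(1+m(r_n^2))$ for all $n$ and that $I(\ph)<\infty$. Then for every $\eps>0$ there are a projection $f$ with $\tau(1-f)<\eps$ and a number $t_0\ge1$ such that
\[
 |\omega(x_n)|\le\sqrt v\,\ph(v),\qquad v=\max\{t_0,\omega(V_n)\},
\]
for all $n$ and all states $\omega$ of $\N$ with $\omega(f)=1$.
\end{theorem}

The simple random walk satisfies the hypotheses of all three theorems. By \eqref{classical}, each conclusion therefore holds for all martingales in its class \emph{if and only if} $I(\ph)<\infty$. In particular, noncommutativity does not change the critical value $c=3$ in \eqref{example}. The divergence half of \eqref{classical} cannot hold for each individual martingale, because a sum of $n$ free standard semicircular variables has norm $2\sqrt n$; this obstruction is noted in \cite{Ko,Ze}.

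Let us explain what is needed beyond the proof of the LIL. That proof compares the martingale with a constant level on each block of time. On a block $T\le s_n^2\le2T$, the boundary $\theta s_n$ must now be approximated to within about $\sqrt T/\theta$. This takes about $\theta^2$ constant levels, and an exponential moment bound charges $\exp(-\theta^2/2)$ for each. The total exceeds what the test allows by a factor $\theta$. On the other hand, about $\theta$ tangent lines suffice. We therefore prove an inequality for the crossing of a line (Theorem \ref{line}), by following the trace of an exponential through a decreasing family of corners of $\N$. This gives a bilateral bound. We then show that the one-sided bound costs only one additional variance in the square of the boundary, a change which does not affect the convergence of $I(\ph)$.

Section 2 collects the background. Section 3 contains the line-crossing inequality, Section 4 the proofs of Theorems \ref{main}--\ref{self}, and Section 5 some questions.

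\section{Preliminaries}
For $\rho,\sigma\in\N_+$ with $\sigma$ invertible, the relative entropy is
\[
 S(\rho|\sigma)=\tau(\rho\ln\rho-\rho\ln\sigma),
\]
where $0\ln0=0$. We use two standard facts; see \cite{Ar,Uh,OP}. The first is Klein's inequality
\begin{equation}\label{klein}
 S(\rho|\sigma)\ge\tau(\rho)-\tau(\sigma),
\end{equation}
which holds for any normal faithful finite trace. The second is monotonicity: if $E$ is the trace preserving conditional expectation onto a unital von Neumann subalgebra, then
\begin{equation}\label{mono}
 S(E\rho|E\sigma)\le S(\rho|\sigma).
\end{equation}

For a projection $e\in\N$ and a self-adjoint $K\in\N$, define
\[
 Z(e,K)=\tau\big(e\exp(eKe)\big).
\]
Part (b) of the next lemma plays the role that Lieb's concavity theorem has in Tropp's work on matrix martingales \cite{Tr}. Its derivation from relative entropy is in the spirit of \cite{Tr2}. What matters for us is that it holds in every corner.

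\begin{lemma}\label{Z}
Let $e,f\in\N$ be projections and let $K,K',H,a\in\N$ be self-adjoint.
\begin{enumerate}
\item[(a)] If $f\le e$ and $K\le K'$, then $Z(f,K)\le Z(e,K')$.
\item[(b)] Let $E$ be the trace preserving conditional expectation onto a unital von Neumann subalgebra $\M$. If $e,H\in\M$, then
\[
 Z(e,H+a)\le Z\big(e,H+\ln E(\exp a)\big).
\]
\item[(c)] Let $u>0$, $q=1_{(u,\infty)}(eKe)$ and $f=e-q$. Then $fKf\le uf$ and
\[
 Z(f,K)+\exp(u)\,\tau(q)\le Z(e,K).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \eqref{klein} in the algebra $e\N e$ with $\sigma=e\exp(eKe)$. Since equality holds at $\rho=\sigma$, we obtain
\begin{equation}\label{var}
 Z(e,K)=\max_{\rho\in(e\N e)_+}\tau(\rho K-\rho\ln\rho+\rho).
\end{equation}
This gives (a). For (b), let $\rho\in(e\N e)_+$. Then $E\rho\in(e\N e)_+$ because $e\in\M$. By \eqref{mono},
\begin{align*}
 \tau\big(\rho(H+a)-\rho\ln\rho+\rho\big)
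 &=\tau\big(\rho(H+1)\big)-S(\rho|\exp a)\\
 &\le\tau\big(E(\rho)(H+1)\big)-S\big(E\rho|E(\exp a)\big).
\end{align*}
By \eqref{var}, the last expression is at most $Z(e,H+\ln E(\exp a))$. Now maximize over $\rho$.

In (c) we have $q\le e$ since $u>0$. Both $q$ and $f$ commute with $eKe$, so $Z(e,K)=Z(f,K)+Z(q,K)$. Moreover $fKf\le uf$ and $qKq\ge uq$, and the claim follows.
\end{proof}

We also need the following well-known form of Kolmogorov's inequality.

\begin{lemma}\label{kolm}
Let $(z_n)_{n\le N}$ be a martingale in $\N$, not necessarily self-adjoint, and let $t>0$. There is a projection $p$ with $\tau(1-p)\le t^{-2}\|z_N\|_2^2$ and $\|z_np\|\le t$ for all $n\le N$.
\end{lemma}
\begin{proof}
Cuculescu's inequality \cite{Cu} states that for $a\in\N_+$ and $c>0$ there is a projection $p$ with $\tau(1-p)\le\tau(a)/c$ and $pE_n(a)p\le c$ for all $n$. Take $a=z_N^*z_N$ and $c=t^2$, and use the Kadison--Schwarz inequality $z_n^*z_n\le E_n(a)$.
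\end{proof}

Finally, we record the usual discretization of the integral.

\begin{lemma}\label{theta}
Suppose $I(\ph)<\infty$, and put $\theta_j=\min\{\ph(2^j),2\sqrt{\ln j}\}$ for $j\ge2$. Then
\[
 \sum_j\theta_j\exp(-\theta_j^2/2)<\infty,
\]
and $2\ln j\le\theta_j^2\le4\ln j$ for all large $j$.
\end{lemma}
\begin{proof}
The function $\gamma(x)=x\exp(-x^2/2)$ decreases on $[1,\infty)$, and $I(\ph)<\infty$ forces $\ph(t)\to\infty$. Hence, for large $j$,
\[
 \gamma(\theta_j)\le\gamma(\ph(2^j))+\gamma(2\sqrt{\ln j})
 \le\frac1{\ln2}\int_{2^{j-1}}^{2^j}\gamma(\ph(t))\,\frac{dt}t+\frac{2\sqrt{\ln j}}{j^2}.
\]
So $\gamma(\theta_j)$ is summable. It is also eventually nonincreasing, and therefore $j\gamma(\theta_j)\to0$. Thus $\exp(-\theta_j^2/2)\le1/j$ for large $j$.
\end{proof}

We will often use that $\tau(1-\bigwedge_ie_i)\le\sum_i\tau(1-e_i)$ for countably many projections $e_i$.

\section{A line-crossing inequality}
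Let $\psi(v)=\exp(v)-1-v$. By Taylor expansion,
\begin{equation}\label{taylor}
\begin{aligned}
 \psi(v)&\le\tfrac12v^2+\tfrac16|v|^3\exp|v| &&(v\in\mathbb R),\\
 \psi(v)&\le\tfrac12(1+|v|)v^2 &&(|v|\le1).
\end{aligned}
\end{equation}
For scalar martingales, part (i) of the next theorem goes back to Ville and Freedman. For random matrices over a classical filtration, see \cite{Ol,Tr,HRMS}; those proofs use ordinary stopping times. We use Cuculescu's projections instead. The splitting in the proof of (ii) is of the kind used in the noncommutative Gundy decomposition \cite{PR}.

\begin{theorem}\label{line}
Let $h_k\in\N_k$ be self-adjoint and let $\la,u>0$. Put
\[
 x_n=\sum_{k=1}^n(h_k-E_{k-1}h_k),\qquad
 W_n^\pm(\la)=\sum_{k=1}^nE_{k-1}\psi(\pm\la h_k).
\]
\begin{enumerate}
\item[(i)] There are decreasing projections $f_n\in\N_n$ such that
\[
 \tau\Big(1-\bigwedge_nf_n\Big)\le2\exp(-u)
\]
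and, for both signs and all $n$,
\[
 f_n\big(\pm\la x_n-W_n^\pm(\la)\big)f_n\le uf_n .
\]
\item[(ii)] Suppose that $\sum_{k\le N}E_{k-1}(h_k^2)\le s^2$ and $W_n^\pm(\la)\le g_n$ for $n\le N$, where $s>0$ and $g_n\ge0$ are numbers. Then there is a projection $e$ with $\tau(1-e)\le6\exp(-u)$ and
\[
 \|x_ne\|^2\le\Big(\frac{u+g_n}{\la}\Big)^2+s^2\qquad(n\le N).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Write $y_n^\pm=\pm\la x_n-W_n^\pm(\la)$. Starting from $f_0=1$, define
\begin{align*}
 f_n'&=f_{n-1}-1_{(u,\infty)}(f_{n-1}y_n^+f_{n-1}),\\
 f_n&=f_n'-1_{(u,\infty)}(f_n'y_n^-f_n').
\end{align*}
These are projections in $\N_n$ with $f_n\le f_n'\le f_{n-1}$, and $f_ny_n^\pm f_n\le uf_n$ by Lemma \ref{Z}(c).

We have $y_n^\pm=H^\pm\pm\la h_n$, where
\[
 H^\pm=y_{n-1}^\pm+1-E_{n-1}\exp(\pm\la h_n)\in\N_{n-1}.
\]
Since $\ln b\le b-1$ for positive invertible $b$, parts (b) and (a) of Lemma \ref{Z} give
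\begin{equation}\label{step}
 Z(f_{n-1},y_n^\pm)\le Z\big(f_{n-1},H^\pm+\ln E_{n-1}\exp(\pm\la h_n)\big)\le Z(f_{n-1},y_{n-1}^\pm).
\end{equation}
Parts (a) and (c) give
\begin{align*}
 Z(f_n,y_n^+)+\exp(u)\,\tau(f_{n-1}-f_n')&\le Z(f_{n-1},y_n^+),\\
 Z(f_n,y_n^-)+\exp(u)\,\tau(f_n'-f_n)&\le Z(f_n',y_n^-)\le Z(f_{n-1},y_n^-).
\end{align*}
Put $\Phi_n=Z(f_n,y_n^+)+Z(f_n,y_n^-)$. Adding the last two lines and using \eqref{step}, we find
\[
 \Phi_n+\exp(u)\,\tau(f_{n-1}-f_n)\le\Phi_{n-1}.
\]
Since $\Phi_0=2$ and $\Phi_n\ge0$, summation yields $\tau(1-f_n)\le2\exp(-u)$ for all $n$. This proves (i), by normality of $\tau$.

(ii) Put $b_n=(u+g_n)/\la$. By (i), $\|f_nx_nf_n\|\le b_n$ for $n\le N$. It remains to control $(1-f_n)x_n$. Let $q_k=f_{k-1}-f_k$ and $d_k=h_k-E_{k-1}h_k$. Summation by parts gives
\begin{equation}\label{parts}
 (1-f_n)x_n=\sum_{k=1}^nq_kx_k+z_n,\qquad z_n=\sum_{k=1}^n(1-f_{k-1})d_k .
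\end{equation}
The sequence $(z_n)$ is a martingale. As $E_{k-1}(d_k^2)\le E_{k-1}(h_k^2)$ and $1-f_{k-1}\le1-f_N$,
\[
 \|z_N\|_2^2=\sum_{k=1}^N\tau\big((1-f_{k-1})E_{k-1}(d_k^2)\big)\le s^2\,\tau(1-f_N).
\]
By Lemma \ref{kolm} there is a projection $p$ with $\tau(1-p)\le\tau(1-f_N)$ and $\|z_np\|\le s$ for $n\le N$.

Let $p_k$ be the projection onto the kernel of $q_kx_k$. The right support $1-p_k$ of this operator is equivalent to its left support, which lies below $q_k$. Hence $\tau(1-p_k)\le\tau(q_k)$. The projection
\[
 e=f_N\wedge p\wedge p_1\wedge\dots\wedge p_N
\]
therefore satisfies $\tau(1-e)\le3\tau(1-f_N)\le6\exp(-u)$. For $n\le N$ we have $f_nx_ne=f_nx_nf_ne$, and $(1-f_n)x_ne=z_ne$ by \eqref{parts}. Consequently
\[
 \|x_ne\|^2\le\|f_nx_ne\|^2+\|(1-f_n)x_ne\|^2\le b_n^2+s^2.\qedhere
\]
\end{proof}

If only one sign is required in (i), the same proof gives the bound $\exp(-u)$, exactly as in the commutative case.

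\section{The integral test}
We first choose the tangent lines.

\begin{lemma}\label{grid}
Let $T>0$ and $\theta\ge2$. There is a set $\Lambda(T,\theta)\subset(0,\theta/\sqrt T]$ with at most $\theta$ elements such that, for every $t\in[T,2T]$, some $\la\in\Lambda(T,\theta)$ satisfies
\[
 \Big(\frac{\theta^2/2-2}{\la}+\frac{\la t}2\Big)^2+2T\le\theta^2t .
\]
\end{lemma}
\begin{proof}
Let $\Lambda(T,\theta)$ consist of the numbers $\theta/r$, where $r=\sqrt T(1+i/\theta)$ and $i=0,\dots,\lfloor\theta/2\rfloor$. There are at most $\theta/2+1\le\theta$ of them. Given $t\in[T,2T]$, choose such an $r$ with $0\le\sqrt t-r\le\sqrt T/\theta$, and let $\la=\theta/r$. Since $r\ge\sqrt T$,
\[
 0\le\frac{\theta^2/2-2}{\la}+\frac{\la t}2
 =\theta\sqrt t+\frac{\theta(\sqrt t-r)^2}{2r}-\frac{2r}\theta
 \le\theta\sqrt t-\frac{3r}{2\theta}.
\]
The square of the right side is
\[
 \theta^2t-3r\sqrt t+\frac{9r^2}{4\theta^2}\le\theta^2t-2r^2\le\theta^2t-2T.\qedhere
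\]
\end{proof}

\begin{lemma}\label{block}
Let $T>0$, $A\ge0$ and $\theta>\sqrt{2A+4}$. In the notation of Theorem \ref{line}, suppose that $\sum_{k\le N}E_{k-1}(h_k^2)\le2T$ and that, for some numbers $t_n\ge0$,
\[
 W_n^\pm(\la)\le\frac{\la^2t_n}2+A\qquad(n\le N,\ 0<\la\le\theta/\sqrt T).
\]
Then there is a projection $e$ with
\[
 \tau(1-e)\le6\,\theta\exp(A+2-\theta^2/2)
\]
such that $\|x_ne\|\le\theta\sqrt{t_n}$ for all $n\le N$ with $T\le t_n\le2T$.
\end{lemma}
\begin{proof}
For each $\la\in\Lambda(T,\theta)$, apply Theorem \ref{line}(ii) with
\[
 u=\theta^2/2-A-2,\qquad g_n=\la^2t_n/2+A,\qquad s^2=2T.
\]
Let $e$ be the infimum of the resulting projections. The bound on $\|x_ne\|$ is then Lemma \ref{grid} with $t=t_n$.
\end{proof}

In the three proofs below, $\theta_j$ is the sequence from Lemma \ref{theta}, and $j$ is always taken sufficiently large.

\begin{proof}[Proof of Theorem \ref{main}]
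Put $T=2^j$ and $M_j=C(1+\sup_{t\le2T}m(t))$. The function $m$ is eventually increasing and tends to infinity. Also $L(2^{j+1})\sim\ln j$ and $\theta_j^2\le4\ln j$. Hence there is a constant $A$, independent of $j$, such that
\[
 M_j\le A\sqrt T/\theta_j^3 .
\]
For $0<\la\le\theta_j/\sqrt T$ we thus have $\la M_j\le1$ and $\la^3M_jT\le A$. Take $h_k=d_k$. By \eqref{taylor},
\begin{equation}\label{cumulant}
 W_n^\pm(\la)\le\Big(\frac{\la^2}2+\frac A{2T}\Big)V_n
 \qquad\text{whenever }\max_{k\le n}\|d_k\|\le M_j .
\end{equation}

Let $N$ be the last index with $s_N^2\le2T$. Since $(s_n)$ is nondecreasing, $\|d_k\|\le M_j$ for $k\le N$. By \eqref{cumulant}, the hypotheses of Lemma \ref{block} hold with $t_n=s_n^2$ and $\theta=\theta_j$. We obtain a projection $e_j$ with
\[
 \tau(1-e_j)\le6\,\theta_j\exp(A+2-\theta_j^2/2)
\]
such that
\[
 \|x_ne_j\|\le\theta_js_n\le s_n\ph(s_n^2)\qquad\text{whenever }2^j\le s_n^2\le2^{j+1}.
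\]
By Lemma \ref{theta}, $\sum_j\tau(1-e_j)<\infty$. Given $\eps>0$, choose $j_0$ so that $e=\bigwedge_{j\ge j_0}e_j$ satisfies $\tau(1-e)<\eps$. Then $\|x_ne\|\le s_n\ph(s_n^2)$ as soon as $s_n^2\ge2^{j_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iid}]
Put $T=2^j$ and $\theta=\theta_j$. As in the previous proof, it suffices to find projections $e_j$ with $\sum_j\tau(1-e_j)<\infty$ and
\begin{equation}\label{goal}
 \|x_ne_j\|\le\theta\sqrt n\qquad(T\le n\le2T).
\end{equation}

We begin by truncating. Define
\[
 w_j(t)=\min\{t^3/\sqrt T,\ t\sqrt T\},\qquad a_j=\int_0^\infty w_j'(t)G(t)\,dt .
\]
The derivative $w_j'(t)$ equals $3t^2/\sqrt T$ for $t<\sqrt T$ and $\sqrt T$ for $t>\sqrt T$. Summing two geometric series gives $\sum_jw_j'(t)\le14t$ for almost every $t$. Hence
\[
 \sum_ja_j<\infty .
\]
Integrating \eqref{tails} against $w_j'$ gives $E_{k-1}w_j(|d_k|)\le a_j$. Let $h_k=d_k1_{[0,\sqrt T]}(|d_k|)$. Since $E_{k-1}h_k=-E_{k-1}(d_k-h_k)$, we deduce that
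\begin{equation}\label{trunc}
\begin{gathered}
 E_{k-1}|h_k|^3\le a_j\sqrt T,\qquad \|E_{k-1}h_k\|\le a_j/\sqrt T,\\
 \tau\big(1_{(\sqrt T,\infty)}(|d_k|)\big)\le a_j/T .
\end{gathered}
\end{equation}
Set
\[
 \tilde x_n=\sum_{k\le n}(h_k-E_{k-1}h_k),\qquad p=\bigwedge_{k\le2T}1_{[0,\sqrt T]}(|d_k|).
\]
Then $\tau(1-p)\le2a_j$ and $d_kp=h_kp$ for $k\le2T$. So for every projection $e\le p$,
\begin{equation}\label{center}
 \|x_ne\|\le\|\tilde x_ne\|+2a_j\sqrt T\qquad(n\le2T).
\end{equation}
We distinguish two cases according to the size of $a_j$.

\emph{Case 1: $a_j\le j^{-1/64}$.} Since $\theta\le2\sqrt{\ln j}$, for large $j$ we have $\theta^3\exp(\theta)a_j\le1$ and $2a_j\le1/\theta$. Note that $h_k^2\le d_k^2$. For $0<\la\le\theta/\sqrt T$ and $n\le2T$, it follows from \eqref{taylor} and \eqref{trunc} that
\[
 W_n^\pm(\la)\le\frac{\la^2}2V_n+2T\cdot\frac{\la^3\exp(\theta)}6\,a_j\sqrt T\le\frac{\la^2n}2+1 .
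\]
Apply Lemma \ref{block} to $(\tilde x_n)$ with $N=2T$, $t_n=n$, $A=1$, and with $\theta-1/\theta$ in place of $\theta$. Let $e_j$ be the infimum of $p$ and the resulting projection. Then \eqref{goal} follows from \eqref{center}. As $(\theta-1/\theta)^2\ge\theta^2-2$,
\[
 \tau(1-e_j)\le2a_j+6\,\theta\exp(4-\theta^2/2).
\]

\emph{Case 2: $a_j>j^{-1/64}$.} Here a much rougher estimate is enough. Write $h_k=h_k'+h_k''$ with $h_k'=d_k1_{[0,\sqrt T/\theta]}(|d_k|)$. Let $\tilde x_n=x_n'+x_n''$ be the corresponding splitting into martingales.

Apply Theorem \ref{line}(ii) to $(h_k')$ with
\[
 \la=\frac{\theta}{16\sqrt T},\qquad u=g_n=\frac{\theta^2}{128},\qquad s^2=N=2T .
\]
This is legitimate: $\|\la h_k'\|\le1$, so $\psi(\pm\la h_k')\le\la^2d_k^2$, and $2T\la^2=\theta^2/128$. We obtain a projection $e'$ with
\[
 \|x_n'e'\|^2\le\theta^2T/16+2T\le\theta^2T/4\qquad(n\le2T).
\]
Because $\theta^2\ge2\ln j$,
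\[
 \tau(1-e')\le6\exp(-\theta^2/128)\le6j^{-1/64}\le6a_j .
\]
Next, $(h_k'')^2\le\theta|h_k|^3/\sqrt T$, so $\|x_{2T}''\|_2^2\le2T\theta a_j$ by \eqref{trunc}. Lemma \ref{kolm} gives a projection $e''$ with
\[
 \|x_n''e''\|\le\theta\sqrt T/4\quad(n\le2T),\qquad\tau(1-e'')\le32a_j/\theta\le32a_j .
\]
Let $e_j=p\wedge e'\wedge e''$. Then $\tau(1-e_j)\le40a_j$. Since $2a_j\le\theta/4$ for large $j$, \eqref{goal} follows from \eqref{center}.

In both cases $\tau(1-e_j)\le40a_j+6\,\theta_j\exp(4-\theta_j^2/2)$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
Let $M_j$ and $A$ be as in the proof of Theorem \ref{main}. For $j\ge j_0$ and $\la\in\Lambda(2^j,\theta_j)$, apply Theorem \ref{line}(i) with $h_k=d_k$ and $u=\theta_j^2/2-A-2$. Let $f$ be the infimum of all the resulting projections. By Lemma \ref{theta},
\[
 \tau(1-f)\le\sum_{j\ge j_0}2\,\theta_j\exp(A+2-\theta_j^2/2)<\eps
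\]
if $j_0$ is large enough. Put $t_0=2^{j_0}$.

Fix $n$ and a state $\omega$ with $\omega(f)=1$. Then $\omega(a)=\omega(faf)$ for all $a\in\N$. Let $v=\max\{t_0,\omega(V_n)\}$ and choose $j\ge j_0$ with $2^j\le v\le2^{j+1}$. For $k\le n$ we have $r_k^2\le\omega(V_k)\le v$, and hence $\|d_k\|\le M_j$. By \eqref{cumulant}, $\omega(W_n^\pm(\la))\le\la^2v/2+A$ for all $\la\in\Lambda(2^j,\theta_j)$. The choice of $f$ now gives
\[
 |\omega(x_n)|\le\frac{\theta_j^2/2-2}\la+\frac{\la v}2\qquad(\la\in\Lambda(2^j,\theta_j)).
\]
By Lemma \ref{grid}, $|\omega(x_n)|\le\theta_j\sqrt v\le\sqrt v\,\ph(v)$.
\end{proof}

\section{Further questions}
Our theorems identify the upper functions shared by a whole class of martingales. A particular martingale may have many more, as the free case shows. Which conditions on the differences, weaker than commutativity, imply the divergence half of \eqref{classical}? Free semicircular sums are no obstruction to the lower bound in Chung's LIL for the running maximum, and we do not know whether that bound holds for general noncommutative martingales. Finally, the proof of Theorem \ref{line} uses the trace to compare left and right supports. We do not know whether the test survives for martingales with respect to a nontracial state.

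\end{document}
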